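\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\He}{\mathcal{H}^{(\alpha)}}
\newcommand{\sq}{\{\gamma_k\}_{k=0}^{\infty}}

\begin{document}
\title[Zeros of coefficient polynomials]{Hermite multiplier sequences and the zeros of their coefficient polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=\sum Q_k(x)D^k$ be the Hermite diagonal operator of a non-trivial classical multiplier sequence. We prove that $T$ is reality preserving if and only if infinitely many $Q_k$ have only real zeros, and that otherwise all but $o(k)$ zeros of $Q_k$ are purely imaginary. This settles a problem of Forg\'acs and Piotrowski. We count the remaining real zeros, extend the characterization to the whole Laguerre--P\'olya class, and answer a question on quotients of reversed Jensen polynomials. We also show that the coefficient polynomials of a non-trivial multiplier sequence for any orthogonal basis have only real zeros.\newline
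{\bf MSC 30C15, 26C10}
\end{abstract}
\maketitle

\section{Introduction}
Call a real polynomial \emph{real-rooted} if it is constant or has only real zeros, and call a linear operator on $\R[x]$ \emph{reality preserving} if it maps real-rooted polynomials to real-rooted polynomials. Let $\mathcal B=\{b_k\}_{k=0}^\infty$ be a \emph{simple set}, that is, $\deg b_k=k$. A real sequence $\sq$ is a \emph{$\mathcal B$-multiplier sequence} if the diagonal operator $T[b_k]=\gamma_kb_k$ is reality preserving. P\'olya and Schur \cite{PS} determined these sequences for the standard basis, where they are called \emph{classical}, and Borcea and Br\"and\'en \cite{BB} described all reality preserving operators. For the Hermite basis, work of Tur\'an and of Bleecker and Csordas \cite{BC} was completed by Piotrowski \cite{P}. Br\"and\'en and Ottergren \cite{BO} later gave a second proof.

Each linear operator on $\R[x]$ has a unique expansion
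\[
T=\sum_{k=0}^\infty Q_k(x)D^k\qquad\Big(D=\frac{d}{dx}\Big),
\]
and one would like to recognize the reality preservers from their \emph{coefficient polynomials} $Q_k$. Chasse \cite[Proposition 209]{Ch} showed that these are real-rooted when $T$ is a reality preserver of finite order. Forg\'acs and Piotrowski \cite[Theorem 3.7]{FP} reached the same conclusion for non-trivial, non-negative Hermite multiplier sequences, whose operators may have infinite order, and Bates \cite{Ba} extended their theorem.

In the opposite direction, \cite{FP} contains two partial results for non-negative classical multiplier sequences. Real-rootedness of all $Q_k$ forces $T$ to be reality preserving if $\varphi(x)=\sum\gamma_kx^k/k!$ has finitely many zeros \cite[Theorem 3.9]{FP}. It also does so if the same hypothesis is imposed on every shifted sequence $\{\gamma_{k+p}\}_{k=0}^\infty$ \cite[Theorem 3.16]{FP}. The following questions were left open.

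\begin{prob}[{\cite[Problem 5.2]{FP}}]\label{p1}
Let $T$ be the Hermite diagonal operator of a classical multiplier sequence. If every $Q_k$ is real-rooted, is $T$ reality preserving?
\end{prob}

\begin{prob}[{\cite[Problem 5.3]{FP}}]\label{p2}
Let $\sq$ be a non-negative classical multiplier sequence for which $\varphi$ has exponential type $\sigma<1$, and let $g_k^*$ be its reversed Jensen polynomials. Does a subsequence of $g^*_{k+1}(-1)/g_k^*(-1)$ tend to $\sigma-1$?
\end{prob}

We answer both questions affirmatively, in stronger forms. The starting point is that the zeros of $Q_k$ lie on the two coordinate axes whenever $\varphi$ is in the Laguerre--P\'olya class (Theorem \ref{axes}). For a non-trivial classical multiplier sequence this yields a dichotomy: either $T$ is reality preserving and every $Q_k$ is real-rooted, or $Q_k$ has $k-o(k)$ non-real zeros (Theorem \ref{main}). In the second case we count the real zeros of $Q_k$ in terms of the zeros of $\varphi$, and find that $o(k)$ cannot be improved (Theorem \ref{count}). We then determine all $\varphi$ in the Laguerre--P\'olya class for which $Q_k$ is eventually real-rooted (Theorem \ref{LPthm}). The convergence asked for in Problem \ref{p2} is shown to hold along a set of density one (Theorem \ref{quot}).

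Section \ref{other} leaves the Hermite basis. There we prove that the necessary condition of Forg\'acs and Piotrowski holds for every system of orthogonal polynomials (Corollary \ref{ops}), while its converse does not. Some questions that we have not resolved are collected in Section \ref{open}.

\section{Preliminaries}
Zeros are always counted with multiplicity. We write $V(a_0,\dots,a_l)$ for the number of sign changes in a real sequence after its zero terms are deleted, and $K=\lfloor k/2\rfloor$. The classical facts quoted without reference can be found in \cite[Ch.~VIII]{L} and \cite{RS}.

\subsection{The Laguerre--P\'olya class}
\begin{defn}
The class $\LP$ consists of the functions
\[
cx^me^{-ax^2+bx}\prod_i\Big(1+\frac{x}{x_i}\Big)e^{-x/x_i}
\qquad\Big(a\ge0,\ \ b\in\R,\ \ c,x_i\in\R\setminus\{0\},\ \ \sum x_i^{-2}<\infty\Big).
\]
The subclass $\LP^+$ consists of the functions $cx^me^{\sigma x}P(x)$ with $c>0$, $\sigma\ge0$ and
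\[
P(x)=\prod_i\Big(1+\frac{x}{x_i}\Big)\qquad\Big(x_i>0,\ \ \sum x_i^{-1}<\infty\Big).
\]
The products may be finite or empty.
\end{defn}

The non-zero locally uniform limits of real-rooted polynomials form $\LP$. Those of polynomials with only non-positive zeros form $\pm\LP^+$. A member of $\LP$ with non-negative Taylor coefficients lies in $\LP^+$. If $f\in\LP$, then $f(D)$ is reality preserving, and $f'-\lambda f\in\LP\cup\{0\}$ for real $\lambda$. Unless $f=ce^{bx}$, we have $(f'/f)'<0$ on $\R$ away from the zeros of $f$. Hence, if $f'-\lambda f\not\equiv0$,
\begin{equation}\label{mult}
\text{a zero of $f'-\lambda f$ of order $r\ge2$ is a zero of $f$ of order $r+1$.}
\end{equation}

To a real sequence $\sq$ we attach
\[
\varphi(x)=\sum_{k=0}^\infty\frac{\gamma_k}{k!}x^k,\qquad
g_k(x)=\sum_{j=0}^k\binom kj\gamma_jx^j,\qquad g_k^*(x)=x^kg_k(1/x).
\]
If $\varphi\in\LP$, the Jensen polynomials $g_k$ are real-rooted. By \cite{PS}, a non-zero sequence is a classical multiplier sequence if and only if, for one choice of sign,
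\begin{equation}\label{rep}
\varphi(\pm x)=cx^me^{\sigma x}P(x)\qquad(c\ne0),
\end{equation}
with $\sigma$ and $P$ as above. We call the sequence \emph{one-signed} or \emph{alternating} according as the sign is $+$ or $-$. A sequence is \emph{trivial} if it vanishes outside two consecutive places. For every simple set $\mathcal B$, each $\mathcal B$-multiplier sequence is classical \cite[Theorem 158]{P}.

\subsection{Hermite polynomials}
Fix $\alpha>0$. The generalized Hermite polynomials are given by
\begin{equation}\label{herm}
\sum_{k=0}^\infty\He_k(x)\frac{w^k}{k!}=e^{xw-\alpha w^2/2},\qquad
\He_k(x)=e^{-\alpha D^2/2}x^k=k!\sum_{j=0}^{K}\frac{(-\alpha/2)^j}{j!\,(k-2j)!}x^{k-2j}.
\end{equation}
Their zeros are real and simple. After division by $\sqrt k$, the zeros of $\He_k$ are asymptotically distributed according to the semicircle law on $[-2\sqrt\alpha,2\sqrt\alpha]$. Trivial sequences are Hermite multiplier sequences, and the others are described as follows.

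\begin{thm}[{\cite[Theorem 152 and Lemma 161]{P}; see also \cite{BO}}]\label{pio}
A non-trivial sequence is an $\He$-multiplier sequence if and only if \eqref{rep} holds with $\sigma\ge1$.
\end{thm}

\subsection{Auxiliary results}
We use two classical theorems on polynomials. The Schur--Szeg\H{o} theorem states that if $\sum_{j\le k}\binom kja_jy^j$ is real-rooted and $\sum_{j\le k}b_jy^j$ has only negative zeros, then $\sum_{j\le k}a_jb_jy^j$ is real-rooted. The Hermite--Kakeya--Obreschkoff theorem states that two real polynomials have real, weakly interlacing zeros if all their real linear combinations are real-rooted.

\begin{lem}\label{inter}
Let $\Lambda=f(D)$, where $f\in\LP$ and $f(0)=1$. Let $g\not\equiv0$ be real-rooted and $r\in\R$. In any half-line, $\Lambda[(x-r)g]$ has as many zeros as $\Lambda[g]$, or one more. The ordered zeros of $\Lambda[(x-r)g]$ are non-decreasing functions of $r$.
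\end{lem}
\begin{proof}
The operator $\Lambda$ preserves degrees and leading coefficients. Every real combination of $\Lambda[xg]$ and $\Lambda[g]$ is the image of a real-rooted polynomial. So the zeros of $\Lambda[g]$ interlace those of $\Lambda[xg]-r\Lambda[g]$, and $\Lambda[xg]/\Lambda[g]$ increases between its poles. Both claims follow.
\end{proof}

When \eqref{rep} holds with $\sigma<1$, we put
\[
N_k=m+\log_2P\Big(\frac{k}{1-\sigma}\Big).
\]
Since $\sum 1/x_i<\infty$, dominated convergence gives $N_k=o(k)$.

\begin{lem}\label{jensen}
If \eqref{rep} holds and $k\ge m$, then
\[
g_k(\pm x)=\frac{c\,k!}{(k-m)!}\,x^m\prod_{i=1}^{k-m}(1+s_ix)\qquad\text{with all }s_i\ge\sigma .
\]
If $\sigma<1$, then at least $k-N_k$ of the $s_i$ are smaller than $1$.
\end{lem}
\begin{proof}
The Jensen polynomial of $P$ of index $k-m$ is real-rooted with non-negative coefficients. It therefore equals $\prod_{i=1}^{k-m}(1+r_iu)$ with $r_i\ge0$. Comparing coefficients in
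\[
\sum_kg_k(\pm x)\frac{t^k}{k!}=e^t\varphi(\pm xt)=c(xt)^me^{(1+\sigma x)t}P(xt)
\]
gives the formula with $s_i=\sigma+r_i$. Since $\binom{k-m}{j}\le k^j/j!$, we have $\prod(1+r_iu)\le P(ku)$ for $u\ge0$. Take $u=1/(1-\sigma)$. Each $s_i\ge1$ then contributes a factor of at least $2$, so there are at most $N_k-m$ of them.
\end{proof}

\section{Main results}
Throughout this section $T[\He_k]=\gamma_k\He_k$ for all $k$, and $T=\sum Q_k(x)D^k$.

\subsection{The location of the zeros of $Q_k(x)$}
For $0\le j\le k$ define
\[
c_{k,j}=\big[(D-1)^{k-j}(D+1)^j\varphi\big](0),
\]
which is a linear combination of $\gamma_0,\dots,\gamma_k$. Put $\psi(x)=e^{-x}\varphi(x)$ and $d_k=\psi^{(k)}(0)=g_k^*(-1)=c_{k,0}$. Then
\begin{equation}\label{rec}
c_{k,j}=\big[D^{k-j}(D+2)^j\psi\big](0),\qquad c_{k,j+1}-c_{k,j}=2c_{k-1,j},
\end{equation}
and, by the binomial theorem,
\begin{equation}\label{row}
\sum_{j=0}^k\binom kjc_{k,j}y^j=\big[((y+1)D+y-1)^k\varphi\big](0)=(y-1)^kg_k\Big(\frac{y+1}{y-1}\Big).
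\end{equation}
We shall also use that
\begin{equation}\label{flip}
\text{replacing $\varphi(x)$ by $\varphi(-x)$ changes $c_{k,j}$ into $(-1)^kc_{k,k-j}$.}
\end{equation}

The next formula is the monomial form of \cite[Theorem 3.1]{FP}. An equivalent one appears in \cite{Ba}.

\begin{prop}\label{formula}
For every real sequence $\sq$,
\[
Q_k(x)=\sum_{j=0}^K\frac{(-\alpha/2)^j\,c_{k,j}}{j!\,(k-2j)!}\,x^{k-2j}.
\]
\end{prop}
\begin{proof}
Both sides are linear functions of $\gamma_0,\dots,\gamma_k$, so it suffices to treat $\gamma_i=s^i$ with $s\in\R$. In that case $c_{k,j}=(s-1)^{k-j}(s+1)^j$, and \eqref{herm} gives
\[
\sum_kQ_k(x)w^k=e^{-xw}\,T[e^{xw}]=\exp\Big((s-1)xw-\frac{\alpha}{2}(s^2-1)w^2\Big).
\]
Now compare the coefficients of $w^k$.
\end{proof}

\begin{thm}\label{axes}
Suppose that $\varphi\in\LP$ and $Q_k\not\equiv0$. Then each zero of $Q_k$ is real or purely imaginary. The number of non-real zeros is $2V(c_{k,0},\dots,c_{k,K})$, and the number of positive zeros is $V(c_{k,0},-c_{k,1},\dots,(-1)^Kc_{k,K})$.
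\end{thm}
\begin{proof}
The polynomial \eqref{row} is real-rooted because $g_k$ is. By \eqref{herm}, the polynomial $\sum_{j\le K}y^j/(j!\,(k-2j)!)$ has only negative zeros. The Schur--Szeg\H{o} theorem shows that
\[
q(y)=\sum_{j=0}^K\frac{c_{k,j}}{j!\,(k-2j)!}\,y^j
\]
is real-rooted. By Proposition \ref{formula}, $Q_k(x)=x^kq(-\alpha/(2x^2))$. Thus each positive zero of $q$ gives two purely imaginary zeros of $Q_k$, and each negative zero gives one positive and one negative zero. Any other zero of $Q_k$ is at the origin. The counts follow because Descartes' rule of signs is exact for real-rooted polynomials.
\end{proof}

\subsection{The converse theorem}
\begin{thm}\label{main}
Let $\sq$ be a non-trivial classical multiplier sequence. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is reality preserving.
\item[(ii)] Every $Q_k$ is real-rooted.
\item[(iii)] Infinitely many $Q_k$ are real-rooted.
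\end{itemize}
If these conditions fail, then for every $k\ge m$ the polynomial $Q_k$ has at least $2\lfloor k/2\rfloor-2N_k=k-o(k)$ non-real zeros, all of them purely imaginary.
\end{thm}
\begin{proof}
For $k<m$ we have $Q_k\equiv0$, so let $k\ge m$. In the one-signed case, Lemma \ref{jensen} shows that \eqref{row} is a non-zero multiple of
\begin{equation}\label{fact}
(y+1)^m\prod_{i=1}^{k-m}\big((s_i+1)y+s_i-1\big).
\end{equation}
In the alternating case, by \eqref{flip}, the same is true after the order of the coefficients is reversed. In both cases $V(c_{k,0},\dots,c_{k,k})$ is the number of sign changes in the coefficients of \eqref{fact}.

If (i) holds, then $\sigma\ge1$ by Theorem \ref{pio}. There are then no sign changes, and Theorem \ref{axes} gives (ii). Clearly (ii) implies (iii).

If (i) fails, then $\sigma<1$, and \eqref{fact} has at least $k-N_k$ positive zeros by Lemma \ref{jensen}. Hence $V(c_{k,0},\dots,c_{k,k})\ge k-N_k$. Deleting the last $k-K$ terms removes at most $k-K$ sign changes, so
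\[
V(c_{k,0},\dots,c_{k,K})\ge K-N_k .
\]
Theorem \ref{axes} now gives the final assertion, and (iii) fails.
\end{proof}

Since trivial sequences are Hermite multiplier sequences, this solves Problem \ref{p1}.

\subsection{The number of real zeros}
Suppose that \eqref{rep} holds, and write $P_*(x)=x^mP(x)$. Let $n(t)$ be the number of zeros of $\varphi$ of modulus at most $t$, so that $n(t)=0$ for $t<0$. For a function $h$, let $\nu(h)$ and $\bar\nu(h)$ be the numbers of its zeros in $(0,\infty)$ and $[0,\infty)$ respectively.

We first show that the operator $1-\lambda D$ acts on the zeros of $P_*$ roughly as a translation by $\lambda$. The tool is the barrier method of Batson, Marcus, Spielman and Srivastava \cite{BSS,MSS}, which we need for both signs of $\lambda$. Given $\eta>0$, call $b$ a \emph{barrier} for a real-rooted polynomial $f\not\equiv0$ if $b$ exceeds all zeros of $f$ and $f'(b)/f(b)\le\eta$.

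\begin{lem}\label{barrier}
If $b$ is a barrier for $f$ and $\lambda\eta<1$, then $b+\lambda/(1-\lambda\eta)$ is a barrier for $f-\lambda f'$.
\end{lem}
\begin{proof}
We may assume that $f$ is non-constant, with largest zero $r$. On $(r,\infty)$ the function $h=f/f'$ is positive and increasing. It is also concave: with $u_i=1/(x-r_i)$, where the $r_i$ are the zeros of $f$, the inequality $h''\le0$ reads $(\sum u_i^2)^2\le\sum u_i\sum u_i^3$. The barriers for a polynomial form a half-line, so we may assume that $h(b)=1/\eta$. Then $b-r\ge1/\eta$.

Put $\delta=\lambda/(1-\lambda\eta)$ and $x=b+\delta$. Since $\delta>-1/\eta$, we have $x>r$. Moreover $h>\lambda$ on $[x,\infty)$, so $f-\lambda f'=f'\cdot(h-\lambda)$ has no zero there. Its logarithmic derivative is $1/h+\lambda h'/(h(h-\lambda))$, and this is at most $\eta$ precisely when
\[
\lambda h'\le(\eta h-1)(h-\lambda).
\]
At the point $x$, concavity gives $\eta h-1\ge\eta\delta h'$, and monotonicity gives $\delta(h-1/\eta)\ge0$. Therefore
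\[
(\eta h-1)(h-\lambda)\ge\eta\delta h'(h-\lambda)\ge\eta\delta h'(1/\eta-\lambda)=\lambda h'.\qedhere
\]
\end{proof}

\begin{lem}\label{shift}
Let $M,\ve>0$. For all sufficiently large $k$ and all $\lambda_1,\dots,\lambda_k\in[-M,M]$, the operator $\Lambda=\prod(1-\lambda_iD)$ satisfies
\[
n(S-\ve k)\le\nu(\Lambda P_*)\le\bar\nu(\Lambda P_*)\le n(S+\ve k),\qquad\text{where } S=\sum\lambda_i .
\]
\end{lem}
\begin{proof}
Choose $\eta>0$ with $M\eta\le1/2$ and $2M^2\eta\le\ve/4$. Then $\lambda_i/(1-\lambda_i\eta)\le\lambda_i+\ve/4$. By Lemma \ref{barrier}, if $b$ is a barrier for $f$, then all zeros of $\Lambda f$ are less than $b+S+\ve k/4$. By reflection, if $a$ is less than all zeros of $f$ and $|f'(a)/f(a)|\le\eta$, then all zeros of $\Lambda f$ exceed $a+S-\ve k/4$.

Let $-y_1\ge-y_2\ge\cdots$ be the zeros of $P_*$, and let $P_N$ be the partial product containing the first $N$ of them. Note that $\sum1/(y_i+k)\to0$ as $k\to\infty$, and that $n(t)=o(t)$. The conditions on $k$ below do not depend on $N$ or on the $\lambda_i$.

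For the upper bound, put $t=S+\ve k$ and $b=-t+\ve k/2$. Let $W$ be the factor of $P_N$ whose zeros are the $-y_i$ with $y_i>t$. Since $t\le(M+\ve)k$,
\[
\frac{W'(b)}{W(b)}\le\sum_{y_i>t}\frac1{y_i-t+\ve k/2}\le\frac{2(M+\ve+1)}{\ve}\sum_i\frac1{y_i+k}\le\eta
\]
for large $k$. So all zeros of $\Lambda W$ are less than $-\ve k/4$. Restoring the at most $n(t)$ omitted factors by Lemma \ref{inter}, we see that $\Lambda P_N$ has at most $n(t)$ zeros in $[-\ve k/4,\infty)$. Let $N\to\infty$ and apply Hurwitz's theorem.

For the lower bound, put $t=S-\ve k$ and $a=-t-\ve k/2$. Let $U=\prod_{y_i\le t}(x+y_i)$. For large $k$ we have $|U'(a)/U(a)|\le2n(Mk)/(\ve k)\le\eta$, so all $n(t)$ zeros of $\Lambda U$ exceed $\ve k/4$. By Lemma \ref{inter}, $\Lambda P_N$ has at least $n(t)$ zeros in $(\ve k/4,\infty)$ when $N\ge n(t)$. For large $k$, the point $k$ is a barrier for every $P_N$, so these zeros stay bounded as $N\to\infty$. Hurwitz's theorem applies again.
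\end{proof}

\begin{thm}\label{count}
Suppose that \eqref{rep} holds with $\sigma<1$, and set
\[
A=\frac1{1-\sigma},\qquad B=\frac{\sigma}{1-\sigma^2}.
\]
Let $p_k$ be the number of positive zeros of $Q_k$. Then $Q_k$ has $2p_k+O(1)$ real zeros. For each $\ve>0$ and all large $k$,
\[
n\big((A-\ve)k\big)-n\big((B+\ve)k\big)\le p_k\le n\big((A+\ve)k\big)-n\big((B-\ve)k\big)
\]
if the sequence is one-signed, and
\[
n\big((B-\ve)k\big)\le p_k\le n\big((B+\ve)k\big)
\]
if it is alternating.
\end{thm}
\begin{proof}
Let $k\ge\max(m,2)$, put $\mu=1/(1+\sigma)$, and define
\[
h_j=(1-AD)^{k-j}(1+\mu D)^jP_*\qquad(0\le j\le k).
\]
For the function $e^{\sigma x}P_*(x)$, the number $(-1)^{k-j}c_{k,j}$ is a positive multiple of $h_j(0)$. By Theorem \ref{axes} and \eqref{flip}, $p_k$ equals $V(h_0(0),\dots,h_K(0))$ in the one-signed case and $V(h_{k-K}(0),\dots,h_k(0))$ in the alternating case.

Consider the real entire functions of genus zero which are positive near $+\infty$ and whose zeros are real and bounded above. This class contains $P_*$ and is stable under $f\mapsto f-\lambda f'$. Indeed, $f-\lambda f'$ has exponential type zero, its zeros interlace those of $f$, and $f'/f\to0$ at $+\infty$. In particular, $h_j(0)$ has the sign $(-1)^{\nu(h_j)}$ unless it vanishes.

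For $j<k$ write
\[
h_j=f-Af',\qquad h_{j+1}=f+\mu f',\qquad f=(1-AD)^{k-j-1}(1+\mu D)^jP_* .
\]
If $f$ is non-constant, then $f'/f$ decreases between its poles and decreases from $+\infty$ to $0$ to the right of the last one. Comparing the levels $1/A$ and $-1/\mu$, we find that the zeros $a_i$ of $h_j$ and $a_i'$ of $h_{j+1}$ satisfy $a_1\ge a_1'\ge a_2\ge a_2'\ge\cdots$. Hence
\begin{equation}\label{steps}
\nu(h_j)-\nu(h_{j+1})\in\{0,1\},\qquad\bar\nu(h_j)-\bar\nu(h_{j+1})\in\{0,1\},
\end{equation}
and this is also true if $f$ is constant.

If $h_j(0)=h_{j+1}(0)=0$, then $f$ has a multiple zero at the origin. Repeated use of \eqref{mult} gives $m\ge k+1$, which is excluded. So no two consecutive $h_j(0)$ vanish. It follows that $Q_k$ vanishes to order at most $3$ at the origin, which proves the first claim.

If $h_j(0)=0$, then $\bar\nu(h_j)>\nu(h_j)$, whereas $\bar\nu=\nu$ for its neighbors. Thus \eqref{steps} forces
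\[
\nu(h_{j-1})=\bar\nu(h_j)=\nu(h_j)+1\qquad\text{and}\qquad\nu(h_{j+1})=\nu(h_j),
\]
whenever these neighbors exist. Between consecutive non-zero terms of $h_0(0),\dots,h_k(0)$, therefore, $\nu$ drops by $0$ or $1$, and it drops by $1$ exactly when the sign changes. Taking the end terms into account, we obtain
\[
V(h_i(0),\dots,h_l(0))=\nu(h_i)-\bar\nu(h_l)\qquad(i<l).
\]

Finally, apply Lemma \ref{shift} to $h_j$, for which $S=(k-j)A-j\mu$. This equals $Ak$ for $j=0$, $Bk+O(1)$ for $j=K$ and $j=k-K$, and $-\mu k$ for $j=k$. The stated bounds follow.
\end{proof}

\begin{ex}
For $\gamma_k=1/k!$ we have $\varphi(x)=J_0(2\sqrt{-x})$, $\sigma=0$ and $n(t)\sim2\sqrt t/\pi$. Thus $Q_k$ has $(4/\pi+o(1))\sqrt k$ real zeros.
\end{ex}

\begin{rem}
The term $o(k)$ in Theorem \ref{main} is best possible for every $\sigma<1$. Given positive numbers $\omega_k\to0$, choose $k_1<k_2<\cdots$ with $\sum(\omega_{k_l}+1/k_l)<\infty$. Let $P$ have a zero of order $\lceil\omega_{k_l}k_l\rceil$ at $-(A+B)k_l/2$ for each $l$. For $\varphi=e^{\sigma x}P$, Theorem \ref{count} gives $p_{k_l}\ge\omega_{k_l}k_l$ for all large $l$.
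\end{rem}

\subsection{The whole Laguerre--P\'olya class}
As observed in \cite{FP}, the sequence $\{k+a\}_{k=0}^\infty$ with $a<0$ has real-rooted coefficient polynomials without being a multiplier sequence. Its generating function $(x+a)e^x$ lies in $\LP$, but has a zero on the wrong half-line. We show that finitely many misplaced zeros are the only defect of this kind that can occur in $\LP$.

We begin with a lemma on Appell polynomials. Its proof uses a comparison argument familiar from finite free probability \cite{Fu}; see \cite{Ca} for related limit theorems.

\begin{lem}\label{appell}
Let $\psi\in\LP$, and let $W_k$ be the sum of $z^{-2}$ over the zeros of $\psi(D)z^k$, with $W_k=\infty$ if the origin is a zero. Then $W_k\to\infty$.
\end{lem}
\begin{proof}
Let $e^{-ax^2}$ be the Gaussian factor of $\psi$, and put $\Lambda=e^{-aD^2}$. There is a $\kappa\in(0,1]$ such that, for each $\theta\in(0,1)$ and all large $k$, the polynomial $\Lambda z^k$ has at least $\kappa\theta k$ zeros of modulus at most $\theta\sqrt k$. This is clear for $a=0$, and follows from the semicircle law for $a>0$.

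Fix $\theta$ and put $\delta=\kappa\theta/4$. Write $\psi=p(x)e^{-ax^2}h(x)$, where $p$ is a real-rooted polynomial and
\[
h(x)=e^{bx}\prod_{i>N}\Big(1+\frac x{x_i}\Big)e^{-x/x_i},\qquad v:=\sum_{i>N}x_i^{-2}<\delta^3 .
\]
The zeros of $f=h(D)z^k$ are real, and their squares sum to $kb^2+k(k-1)v$. So, for large $k$, at most $\delta k$ of them have modulus greater than $\delta\sqrt k$. Let $f_0$ be obtained from $f$ by moving these zeros to the origin.

By the second part of Lemma \ref{inter}, the $i$-th zero of $\Lambda f_0$ lies between the $i$-th zeros of $\Lambda(z\pm\delta\sqrt k)^k$. It is therefore within $\delta\sqrt k$ of the $i$-th zero of $\Lambda z^k$. By the first part, the numbers of zeros of $\Lambda f$ and $\Lambda f_0$ in any interval differ by at most $2\delta k$. Hence $\Lambda f$ has at least $\kappa\theta k/2$ zeros in $[-2\theta\sqrt k,2\theta\sqrt k]$. By Rolle's theorem, applying $p(D)$ lowers this number by at most $\deg p$. Thus $\liminf W_k\ge\kappa/(8\theta)$, and $\theta$ is arbitrary.
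\end{proof}

\begin{thm}\label{LPthm}
Let $\varphi\in\LP$. Then $Q_k$ is real-rooted for all large $k$ if and only if $\varphi(x)$ or $\varphi(-x)$ is the product of a real-rooted polynomial and a function in $\LP^+$ with $\sigma\ge1$.
\end{thm}
\begin{proof}
{\bf Sufficiency.} By \eqref{flip} and Theorem \ref{axes}, we may assume that $\psi=pf$ with $p$ monic and $f\in\LP^+$, and it is enough to show that $c_{k,j}\ge0$ for all $j\le k$ when $k$ is large.

If $f$ is transcendental, its Taylor coefficients $a_k$ are log-concave, so $a_{k-1}/a_k\to\infty$ and $d_k>0$ for large $k$. Whether or not $f$ is a polynomial, there is thus a $k_0$ with $d_{k_0}>0$ and $d_k\ge0$ for $k\ge k_0$. By \eqref{rec},
\[
c_{l+j,j}=\sum_{i=0}^j\binom ji2^{j-i}d_{l+i}.
\]
This is non-negative if $l\ge k_0$. For each of the finitely many $l<k_0$, the term $i=k_0-l$ dominates the preceding ones as $j\to\infty$. Sufficiency follows.

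{\bf Necessity.} We may assume that $\psi$ is not a polynomial. By \eqref{mult}, $d_{k-1}$ and $d_k$ do not both vanish when $k$ is large. So $c_{k,0}=d_k$ and $c_{k,1}=d_k+2d_{k-1}$ do not both vanish. By Theorem \ref{axes}, for large $k$ there is a unique sign $\epsilon_k=\pm1$ with $\epsilon_kc_{k,j}\ge0$ for $0\le j\le K$.

{\bf Step 1: $\epsilon_k\epsilon_{k-1}$ is eventually constant.} Otherwise $\epsilon_{k-2}=\epsilon_{k-1}=-\epsilon_k$ for infinitely many $k$. Fix a large $k$ of this kind. By \eqref{rec}, the sequence $\epsilon_kc_{k,j}$, $0\le j\le K$, is non-negative, non-increasing and concave. Hence $d_k\ne0$, and the numbers $\rho_j=c_{k,j}/d_k$ satisfy
\[
1-j/K\le\rho_j\le1\qquad(0\le j\le K).
\]
By \eqref{rec} again,
\[
H(u):=\sum_{j=0}^k\binom kj\rho_ju^j(1-u)^{k-j}=\frac1{d_k}\,\psi(D)z^k\Big|_{z=2u}=\prod_{i=1}^k(1+y_iu),
\]
where the $y_i$ are real and $\sum y_i^2=4W_k$. Equivalently, $\sum\binom kj\rho_jv^j=\prod(1+(1+y_i)v)$. Comparing the coefficients of $v$ and $v^2$ gives
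\[
\sum y_i=k(\rho_1-1)\le0,\qquad\sum(1+y_i)^2=k^2\rho_1^2-k(k-1)\rho_2\le5k .
\]
Consequently $\sum\binom kj|\rho_j|\le\prod(1+|1+y_i|)\le(1+\sqrt5)^k<4^k$.

Let $0\le u\le u_0=1/100$. The terms of $H(u)$ with $j>K$ contribute at most $4^ku^{k/2}\le(2/5)^k$ in modulus. The remaining terms contribute at least
\[
\sum_{j=0}^k\binom kj\Big(1-\frac jK\Big)u^j(1-u)^{k-j}=1-\frac{ku}{K}\ge1-3u .
\]
So $H\ge1/2$ on $[0,u_0]$. It follows that every $1+u_0y_i$ is positive and that
\[
\sum_i\big(u_0y_i-\log(1+u_0y_i)\big)\le\log2 .
\]
The summands are non-negative, so the $y_i$ are bounded by an absolute constant. On this range each summand is at least a fixed positive multiple of $y_i^2$. Hence $W_k$ is bounded along these $k$, contrary to Lemma \ref{appell}.

{\bf Step 2: the form of $\varphi$.} By Step 1, one of the functions $\pm\psi(x)$, $\pm\psi(-x)$, say $f$, has eventually non-negative Taylor coefficients. So some derivative of $f$ lies in $\LP^+$. By Rolle's theorem, $f$ has finitely many positive zeros, and the reciprocals of its non-zero zeros are absolutely summable. Since $f(x)\to+\infty$ as $x\to+\infty$, there is no Gaussian factor, and
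\[
f(x)=p(x)e^{\tau x}P(x)
\]
with $p$ real-rooted, $P$ as in \eqref{rep}, and $\tau\ge0$. In particular $\limsup|d_k|^{1/k}\le\tau$.

If $\epsilon_k$ is eventually constant, then $\varphi=\pm e^xf$ has the required form, with $\sigma=1+\tau$. If $\epsilon_k$ eventually alternates, then $\epsilon_k(d_k+2d_{k-1})\ge0$ gives $|d_k|\ge2|d_{k-1}|$ for large $k$. So $\tau\ge2$, and $\varphi(-x)=\pm e^{-x}f(x)$ has the required form, with $\sigma=\tau-1$.
\end{proof}

\subsection{Quotients of reversed Jensen polynomials}
\begin{thm}\label{quot}
Let $\varphi\in\LP^+$ with $\sigma<1$. Then
\[
\frac{g_{k+1}^*(-1)}{g_k^*(-1)}\longrightarrow\sigma-1
\]
as $k\to\infty$ through a set of natural density one. The whole sequence of quotients converges if and only if $\varphi$ has finitely many zeros.
\end{thm}
\begin{proof}
Write $e^{-\sigma x}\varphi(x)=\sum a_jx^j$ and $A=1/(1-\sigma)$, and define
\[
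E(z)=\sum_{j=0}^\infty a_j(-A)^jz(z-1)\cdots(z-j+1).
\]
Leibniz's rule gives $d_k=(\sigma-1)^kE(k)$. For each $\delta\in(0,1)$ we have $j!\,a_jA^j\le C_\delta\delta^j$. Hence $E$ is entire and $|E(z)|\le C_\delta(1-\delta)^{-|z|}$.

We claim that the zeros of $E$ are real, non-negative and at mutual distance at least $1$. For polynomials this goes back to Brenti \cite{Br} (see also \cite{BKS}), and the proof is short. Multiplying $\sum a_jx^j$ by $x+r$, where $r\ge0$, replaces $E(z)$ by $rE(z)-AzE(z-1)$. Suppose the zeros $z_1<\dots<z_N$ of $E$ have the stated property. Then they interlace the zeros $0,z_1+1,\dots,z_N+1$ of $zE(z-1)$. The new zeros therefore lie one in each of the intervals
\[
[0,z_1],\quad[z_1+1,z_2],\quad\dots,\quad[z_N+1,\infty),
\]
and they have the same property. The general case follows by passing to the limit through partial products. Dominated convergence applies, since their Taylor coefficients are at most the $a_j$.

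This argument also shows that $E(-x)\in\pm\LP^+$, and the growth bound excludes an exponential factor. Thus
\[
\frac{E'(t)}{E(t)}=\sum_i\frac1{t-z_i},\qquad\sum_{z_i>0}\frac1{z_i}<\infty .
\]
Fix $\ve>0$ and let $R$ be large. On $[0,R]$, the zeros $z_i>2R$ contribute at most $2\sum_{z_i>2R}1/z_i<\ve$ in modulus. There are $l=o(R)$ other zeros. Their contribution is at most $\ve$ in modulus outside $l$ intervals, one around each zero, of total length $2l/\ve$. (This is Boole's identity: the solutions of $\sum_{i\le l}1/(t-z_i)=\pm\ve$ sum to $\sum_{i\le l}z_i\pm l/\ve$.) So, for all but $o(R)$ integers $k\le R-1$, we have $|E'/E|\le2\ve$ on $[k,k+1]$, and hence
\[
e^{-2\ve}\le E(k+1)/E(k)\le e^{2\ve}.
\]
A diagonal argument in $\ve$ proves the first assertion.

If $\varphi$ has finitely many zeros, then $E$ is a polynomial and $E(k+1)/E(k)\to1$. Otherwise the differences $\Delta^jE(0)=j!\,a_j(-A)^j$ are non-zero for all $j\ge m$, so $E$ is not a polynomial and has infinitely many zeros. By their separation, $E(k)E(k+1)\le0$, that is, $d_kd_{k+1}\ge0$, for infinitely many $k$. By \eqref{mult}, two consecutive $d_k$ do not both vanish for large $k$. So infinitely many quotients are defined and non-negative, while $\sigma-1<0$.
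\end{proof}

\section{A note on other bases}\label{other}
In this section $T[b_k]=\gamma_kb_k$ for an arbitrary simple set $\mathcal B$, and again $T=\sum Q_k(x)D^k$. We have no formula for $Q_k$ in this generality. Instead we restrict the two-variable symbol of \cite{BB} to a line. We need Rellich's theorem \cite{Re}: if a monic polynomial has coefficients which are real-analytic in $t\in\R$, and is real-rooted for every $t$, then its zeros can be parametrized by real-analytic functions of $t$.

\begin{thm}\label{general}
Let $\sq$ be a $\mathcal B$-multiplier sequence with infinitely many non-zero terms, so that \eqref{rep} holds. Let $p$ be a real-rooted polynomial of degree $k$, and put $R=\sum_jp^{(j)}(0)Q_j$.
\begin{itemize}
\item[(i)] If $\sigma\ge1$, or if the sequence is alternating, then $R$ is real-rooted.
\item[(ii)] If $\sigma<1$, then $R$ is zero or has at most $2N_k=o(k)$ non-real zeros.
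\end{itemize}
In particular, these conclusions hold for $R=k!\,Q_k$.
\end{thm}
\begin{proof}
If $k<m$, then $R=0$. So let $k\ge m$, in which case $\gamma_k\neq0$, and take $p$ monic. Put
\[
F(x,t)=T[p(x-t)]=\sum_jQ_j(x)\,p^{(j)}(x-t),
\]
where $T$ acts on $x$. Then $F(t,t)=R(t)$. The polynomial $T[x^j]-\gamma_jx^j$ has degree less than $j$. Hence $F$ has total degree $k$, with leading homogeneous part
\[
(-t)^kg_k(-x/t)=\gamma_k\prod_{i=1}^k(x-z_it).
\]
By Lemma \ref{jensen}, the $z_i$ consist of $m$ zeros and the numbers $\pm1/s_i$, with the sign as in \eqref{rep}. Let $a$ be the number of $z_i>1$. In case (i) we have $a=0$. In the remaining case $k-a\le N_k$.

For real $t$, the polynomial $F(\cdot,t)$ is real-rooted. So $F(x,t)=\gamma_k\prod(x-\xi_i(t))$ with real-analytic $\xi_i$. As $t\to\pm\infty$, the multiset of quotients $\xi_i(t)/t$ tends to the multiset of the $z_i$.

Take $\vartheta>1$ smaller than every $z_i$ that exceeds $1$. For large $t_0$, none of the functions $\vartheta t-\xi_i(t)$ vanishes at $\pm t_0$. Exactly $a$ of them are negative at $t_0$, and exactly $k-a$ are negative at $-t_0$. So at least $|k-2a|$ of them have a real zero. Since they are analytic, the polynomial $F(\vartheta t,t)$, which has degree $k$, has at least $|k-2a|$ real zeros counted with multiplicity. It thus has at most $2\min(a,k-a)$ non-real zeros. Let $\vartheta\to1$ and apply Hurwitz's theorem.
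\end{proof}

\begin{cor}\label{ops}
Suppose that every $b_k$ has only real and simple zeros, as is the case for the orthogonal polynomials of a positive measure on $\R$. For every non-trivial $\mathcal B$-multiplier sequence, each $Q_k$ is real-rooted, and the zeros of consecutive non-zero $Q_k$ weakly interlace.
\end{cor}
\begin{proof}
Forg\'acs, Tipton and Wright \cite[Theorem 6]{FTW} proved that every multiplier sequence for such a basis is a Hermite multiplier sequence. So $\sigma\ge1$ by Theorem \ref{pio}. Theorem \ref{general} with $p=x^k+ux^{k-1}$ shows that $k!\,Q_k+u\,(k-1)!\,Q_{k-1}$ is real-rooted for every real $u$. Now apply the Hermite--Kakeya--Obreschkoff theorem.
\end{proof}

For the Hermite basis, the interlacing should be compared with \cite{Ba} and \cite[Problem 8.3]{CSW}.

\begin{ex}
Non-real zeros can occur in Theorem \ref{general}(ii). Let $T[f](x)=\tilde f(x/4)$, where $\tilde f=D^2[(x^2-1)f]$. This operator is reality preserving. Its eigenvalues $(k+1)(k+2)4^{-k}$ are distinct, so it is diagonal with respect to a simple set. However, $Q_2(x)=-1-x^2/8$.
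\end{ex}

The converse of Corollary \ref{ops} fails for the Laguerre bases \cite[Section 4]{FP}. The next result shows that, for a general orthogonal basis, real-rootedness of the $Q_k$ does not even force $\sigma\ge1$.

\begin{prop}
For every real sequence with $\gamma_k\ne\gamma_{k-1}$ for all $k\ge1$, there is a system of orthogonal polynomials for which every $Q_k$ is real-rooted.
\end{prop}
\begin{proof}
Put $b_0=1$, $b_1=x$ and $b_k=(x-\beta_k)b_{k-1}-b_{k-2}$. By Favard's theorem, these polynomials are orthogonal for any real $\beta_k$. The polynomials $Q_0$ and $Q_1$ are real-rooted, and we choose $\beta_2,\beta_3,\dots$ in turn. We have
\[
T[xb_{k-1}]=\gamma_kxb_{k-1}+\beta_k(\gamma_{k-1}-\gamma_k)b_{k-1}+(\gamma_{k-2}-\gamma_k)b_{k-2},
\]
and $Q_0,\dots,Q_{k-1}$ do not depend on $\beta_k$. Hence $k!\,Q_k-\beta_k(\gamma_{k-1}-\gamma_k)b_{k-1}$ has degree at most $k$ and does not depend on $\beta_k$. For large $\beta_k$, the polynomial $Q_k$ therefore has $k-1$ real zeros near the simple zeros of $b_{k-1}$. A remaining zero must also be real.
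\end{proof}

\section{Open problems}\label{open}
Problem 5.1 of \cite{FP} asks for the bases in which a sequence is a multiplier sequence exactly when all its $Q_k$ are real-rooted. If all real sequences are admitted, no simple set has this property. Indeed, $\{1,0,0,\dots\}$ is a multiplier sequence for every simple set and $\{2,1,1,\dots\}$ is one for none, yet their operators differ only in the constant $Q_0$. We have not resolved the following restricted version.

\begin{prob}
For which simple sets are conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{main} equivalent for all non-trivial classical multiplier sequences?
\end{prob}

For the Hermite basis and $\sigma<1$, Theorem \ref{main} shows that $Q_k$ has non-real zeros as soon as $\lfloor k/2\rfloor>N_k$. On the other hand, by \eqref{rec} and Theorem \ref{axes}, $Q_k$ is real-rooted as long as $d_0,\dots,d_k\ge0$.

\begin{prob}
Let $\varphi\in\LP^+$ with $\sigma<1$. Is the first $k$ for which $Q_k$ has non-real zeros within an absolute constant of the first $k$ for which $g_k^*(-1)<0$?
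\end{prob}

\end{document}
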